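\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Reciprocity for theta functions]
{Reciprocity and Langlands duality for theta functions of arbitrary cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

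\begin{abstract}
The duality conjectures of Fock and Goncharov predict that the canonical bases
of two mirror cluster varieties define the same tropical pairing. We prove this
statement, known as theta reciprocity, for every skew-symmetrizable exchange
matrix, with no finiteness or integrality hypothesis.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The theta functions of Gross, Hacking, Keel and Kontsevich~\cite{ghkk} are
Laurent series with nonnegative coefficients attached to a cluster variety.
They are labeled by integral tropical points of the mirror variety, and each such
point is also a valuation on the functions of the mirror. Hence there are two ways
to pair a tropical point of one variety with a tropical point of the other.
\emph{Theta reciprocity} is the assertion that they give the same answer:
\[
\val_v(\vartheta_u)=\val_u(\vartheta^\vee_v).
\]
It goes back to the conjectures of Fock and Goncharov~\cite[Section~4]{fg}, and
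was conjectured in the present form in~\cite[Remark~9.11]{ghkk}. The following
cases have been established:

\begin{itemize}
\item Positive log Calabi--Yau surfaces~\cite{mandel}.

\item Pairs in which one function is a global monomial~\cite[Lemma~9.10]{ghkk}.

\item An analogue for generic bases of acyclic cluster algebras~\cite{fei}.

\item Pairs for which both valuations are finite, provided that the exchange
matrix is the product of an integer diagonal matrix and an integer skew-symmetric
matrix~\cite{cmmm}.
\end{itemize}

The last result, due to Cheung, Magee, Mandel and Muller, is the closest to ours.
Both of its hypotheses are restrictive. Theta functions can be infinite series,
with valuations equal to $-\infty$, and the condition on the matrix fails already
in type~$F_4$. In Theorem~\ref{th:reciprocity} we remove both hypotheses, which
settles the conjecture for all cluster varieties. Along the way we show
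(Theorem~\ref{th:weights}) that the wall functions of two Langlands dual
scattering diagrams have equal degrees, finite or infinite.

From the theory of scattering diagrams we take only the basic theorems
of~\cite{ghkk} and the formula for the Kronecker diagram. They are stated below
in the form in which they are used, and all the necessary definitions are included.

\section{Main results}
\label{sec:main}

Let $B$ be a skew-symmetrizable integer $r\times r$ matrix. We write
$B=D\Omega$, where $D$ is diagonal with coprime positive integer entries
$\delta_1,\dots,\delta_r$, and $\Omega$ is a skew-symmetric matrix with rational
entries. Let $e_1,\dots,e_r$ and $\pair{\cdot}{\cdot}$ be the standard basis and
scalar product of $\RR^r$. We use four lattices:
\[
N=\ZZ^r,\qquad N^\vee=D\ZZ^r,\qquad M=D^{-1}\ZZ^r,\qquad M^\vee=\ZZ^r .
\]
Thus $M$ is dual to $N^\vee$, and $M^\vee$ is dual to $N$. Since $D\Omega=B$ and
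$\Omega D=-B^T$, we have $\Omega N\subset M$ and $\Omega N^\vee\subset M^\vee$.
Let $N^+=\ZZ_{\geq 0}^r-\{0\}$. The sum $|d|$ of the coordinates of $d\in N^+$ is
its \emph{order}.

A point $z\in\RR^r$ is \emph{generic} if it is orthogonal to no non-zero rational
vector. It is a \emph{wall point} with normal $n\in N^+$ if the rational vectors
orthogonal to it are exactly the multiples of~$n$. The open positive and negative
orthants are denoted by $C^+$ and $C^-$.

The next two subsections recall the known constructions.

\subsection{Scattering diagrams}
We work with formal power series in $y_1,\dots,y_r$ whose coefficients are
$\QQ$-linear combinations of monomials $x^m$, $m\in\QQ^r$. We abbreviate
$\hat y^d=y^dx^{\Omega d}$. For $n\in N^+$ and a positive rational multiple $\nu$
of~$n$, let $\psi(n,\nu)$ be the automorphism that fixes the $y_i$ and acts by
\begin{equation}
\label{eq:psi}
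x^m\mapsto x^m(1+\hat y^n)^{\pair{m}{\nu}} .
\end{equation}
Its \emph{order} is $|n|$. If $n=\lambda p$ and $\nu=\mu p$ with $p\in N^+$
primitive, then its \emph{weight} is $\lambda\mu$.

A \emph{wall} is a closed rational polyhedral cone $\dd$ spanning a hyperplane
$n_\dd^\perp$, together with an automorphism $\psi(n_\dd,\nu_\dd)$, where
$n_\dd\in N$ and $\nu_\dd\in N^\vee$. It is \emph{outgoing} if
$\Omega n_\dd\notin\dd$. A \emph{scattering diagram} is a family of walls, with
repetitions allowed, that has finitely many members of each order. A path in
general position picks up the factor $\psi(n_\dd,\nu_\dd)$ when it crosses $\dd$
from the side where $\pair{\cdot}{n_\dd}>0$, and the inverse factor when it
crosses from the other side. Later factors are written on the left. The diagram is
\emph{consistent} if the resulting \emph{path-ordered product} depends only on the
ends of the path. For a wall point $z$, we denote by $\Psi(z)$ the product of the
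(commuting) automorphisms of all the walls containing~$z$.

\begin{proposition}[{\cite[Theorems~1.12 and 1.13]{ghkk}}]
\label{pr:diagram}
There is a consistent diagram $\DD$ made of the initial walls
$(e_i^\perp,\psi(e_i,\delta_ie_i))$, $1\leq i\leq r$, and of outgoing walls.
The automorphisms $\Psi(z)$ do not depend on the choice of~$\DD$.
\end{proposition}

This is the diagram of $B$ with principal coefficients, with the frozen
directions projected out.

\subsection{Theta functions}
By a \emph{line} with \emph{initial exponent} $u\in\RR^r$ we mean a continuous
path $\gamma:(-\infty,0]\to\RR^r$, together with times $t_1<\dots<t_s<0$,
primitive vectors $n_1,\dots,n_s\in N^+$ and positive numbers $k_1,\dots,k_s$,
satisfying the following conditions. On the successive intervals into which the
$t_i$ divide $(-\infty,0]$, the path has constant velocities $-m_0,\dots,-m_s$, and
\begin{equation}
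\label{eq:line}
m_0=u,\quad m_i=m_{i-1}+k_i\Omega n_i,\quad
\pair{\gamma(t_i)}{n_i}=0,\quad \pair{m_i}{n_i}\neq0 .
\end{equation}
Note that $\pair{m_i}{n_i}=\pair{m_{i-1}}{n_i}$. The points $\gamma(t_i)$ are the
\emph{bends} of $\gamma$, the point $\gamma(0)$ is its \emph{endpoint}, and
$d(\gamma)=\sum_ik_in_i$ is its \emph{degree}.

If the endpoint is generic, then every bend is a wall point. Indeed,
$\gamma(t_i)$ is the image of $\gamma(0)$ under a composition of rational
projections that maps $\RR^r$ onto $n_i^\perp$. Suppose in addition that $u\in M$
and that all $k_in_i$ lie in~$N$. Let $c(\gamma)$ be the product over $i$ of the
coefficients of $\hat y^{k_in_i}$ in
\begin{equation}
\label{eq:bend}
\prod_{\dd\ni\gamma(t_i)}(1+\hat y^{n_\dd})^{|\pair{m_i}{\nu_\dd}|} .
\end{equation}
This is a nonnegative integer, and $\gamma$ is a \emph{broken line} if it is not
zero. For $u\in M$ and generic $Q$, the \emph{theta function} is
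\[
\vartheta_{u,Q}=\sum_\gamma c(\gamma)\,x^u\hat y^{d(\gamma)},
\]
the sum over broken lines with initial exponent $u$ and endpoint~$Q$. We write
$S(u,Q)$ for the set of their degrees.

\begin{proposition}[{\cite[Theorem~3.5, Propositions~3.8 and 6.4]{ghkk}}]
\label{pr:theta}
\leavevmode
\begin{enumerate}
\item The path-ordered product from $Q$ to $Q'$ sends $\vartheta_{u,Q}$ to
$\vartheta_{u,Q'}$.

\item If $u$ and $Q$ both lie in $C^+$, then $\vartheta_{u,Q}=x^u$.

\item The product $\vartheta_{u,Q}\vartheta_{u',Q}$ is the sum of
$\vartheta_{u+u',Q}$ and a formal nonnegative combination of series
$y^d\vartheta_{u'',Q}$. In particular,
\begin{equation}
\label{eq:minkowski}
S(u+u',Q)\subset S(u,Q)+S(u',Q).
\end{equation}
\end{enumerate}
\end{proposition}

No wall meets $C^+$ or $C^-$, so we may write $\vartheta_{u,C^\pm}$ and
$S(u,C^\pm)$. We will also use the following symmetry of the definitions: the map
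$z\mapsto-z$ takes the walls and broken lines of $B$ to those of $-B$, and
preserves degrees. It shows that Part~2 holds for $C^-$ as well.

In the usual labeling by $g$-vectors, one defines for $g\in\ZZ^r$ a series
$F^B_g\in\ZZ_{\geq0}[[y_1,\dots,y_r]]$ by
\[
\vartheta_{u,C^+}=x^uF^B_g(\hat y),\qquad u=D^{-1}g .
\]
If $g$ is the $g$-vector of a cluster monomial, this is its $F$-polynomial.

\subsection{Reciprocity}
For a non-zero power series $F$ in $y_1,\dots,y_r$, let $\supp F$ be the set of
exponents of its monomials. Its \emph{Newton polyhedron} $\Newt(F)$ is the convex
hull of $\supp F$, and its \emph{tropicalization} is
\[
F[h]=\inf\{\pair{h}{d}:d\in\supp F\}\in\ZZ\cup\{-\infty\}\qquad(h\in\ZZ^r).
\]
Here is our main result.

\begin{theorem}
\label{th:reciprocity}
For every skew-symmetrizable integer matrix $B$ and all $g,h\in\ZZ^r$, we have
\begin{equation}
\label{eq:reciprocity}
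F^B_g[h]=F^{B^T}_h[g] .
\end{equation}
In particular, one side is finite if and only if the other one is.
\end{theorem}

The equivalent statement about valuations, with arbitrary frozen variables, is
Theorem~\ref{th:valuations} below.

\begin{example}
\label{ex:B2}
Let $B=\left(\begin{smallmatrix}0&-2\\1&0\end{smallmatrix}\right)$,
$g=-e_2$ and $h=-e_1$. Then
\[
F^B_g=1+y_2(1+y_1)^2,\qquad F^{B^T}_h=1+y_1(1+y_2)^2,
\]
and both sides of \eqref{eq:reciprocity} are equal to $-2$.
\end{example}

Let $\mathbf 1=e_1+\dots+e_r$. The total degree of a series $F$ is
$-F[-\mathbf 1]$. So Theorem~\ref{th:reciprocity} shows that a single theta
function on one side decides which theta functions on the other side are
Laurent polynomials.

\begin{corollary}
\label{cor:polynomial}
The series $F^B_g$ is a polynomial if and only if the linear form
$\pair{g}{\cdot}$ is bounded below on $\Newt(F^{B^T}_{-\mathbf 1})$.
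Consequently, all the $F^B_g$ are polynomials if and only if all the
$F^{B^T}_h$ are.
\end{corollary}

\begin{remark}
\label{rem:cmmm}
In~\cite{cmmm}, reciprocity with both sides finite is first proved for the
\emph{chiral dual}, whose exchange matrix is $-B$. It is then transferred to
$\pm B^T$ when $B$ factors as $D\Omega$ with both factors integral. The authors
state there that they expect the finiteness hypothesis to be unnecessary.
If every row of $B$ contains an entry $\pm1$, as in type $F_4$, then an integral
factorization exists only when $B$ is skew-symmetric.

The approach of~\cite{cmmm} rests on the broken lines at which an infimum is
attained. We reverse arbitrary broken lines instead, so we never need an infimum
to be attained. The other main theorem of~\cite{cmmm}, valuative independence,
is neither used nor extended here.
\end{remark}

\subsection{Langlands duality}
Let $\DD^\vee$ be the diagram defined like $\DD$, with the same $\Omega$, but with
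the roles of $N$ and $N^\vee$ exchanged, and with the initial walls
$(e_i^\perp,\psi(\delta_ie_i,e_i))$. Its theta functions are labeled by $M^\vee$,
and we write $\Psi^\vee(z)$ and $S^\vee(u,Q)$ for the corresponding objects.
Since $\hat y^{\delta_ie_i}=y_i^{\delta_i}x^{-B^Te_i}$, this is the diagram of the
Langlands dual matrix $-B^T$, written in the variables $y_i^{\delta_i}$.
Therefore Propositions~\ref{pr:diagram} and \ref{pr:theta} apply to it, and
\begin{equation}
\label{eq:dictionary}
\begin{gathered}
\supp F^B_g=S(D^{-1}g,C^+),\\
D\supp F^{-B^T}_h=S^\vee(h,C^+),\qquad
D\supp F^{B^T}_h=S^\vee(-h,C^-).
\end{gathered}
\end{equation}

For a wall point $z$, let $w(z)\in\ZZ_{\geq0}\cup\{\infty\}$ be the sum of the
weights of the walls of $\DD$ containing~$z$. Equivalently, if $p$ is the primitive
normal and $\Psi(z)$ acts by $x^m\mapsto x^mf(\hat y^p)^{\pair{m}{p}}$, then $w(z)$
is the degree of the series~$f$. Define $w^\vee(z)$ in the same way for~$\DD^\vee$.

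\begin{theorem}
\label{th:weights}
For every wall point $z$, we have $w(z)=w^\vee(z)$.
\end{theorem}

\begin{corollary}
\label{cor:newton}
For every $h\in\ZZ^r$, we have $\Newt(F^B_{Dh})=D\Newt(F^{-B^T}_h)$.
\end{corollary}

\begin{remark}
For the walls of the cluster complex, Theorem~\ref{th:weights} amounts to the
familiar relation between the $c$-vectors of $B$ and of $-B^T$ (cf.~\cite{nz}).
The wall functions themselves differ even there: in Example~\ref{ex:B2}, the wall
with normal $p=e_1+e_2$ carries $(1+\hat y^p)^2$ in $\DD$ and $1+\hat y^{2p}$ in
$\DD^\vee$. The new content of the theorem concerns the remaining walls.
\end{remark}

The proofs are arranged as follows. In Section~\ref{sec:lines} we introduce a
class of lines that depends only on weights, and show that it is closed under
reversal (Proposition~\ref{pr:reversal}). Section~\ref{sec:rank2} compares a
product of automorphisms $\psi(n,\nu)$ with its Langlands dual when all the vectors
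$n$ lie in one plane. In Section~\ref{sec:proofs} we deduce
Theorem~\ref{th:weights}, and then Corollary~\ref{cor:newton} and
Theorem~\ref{th:reciprocity}. Section~\ref{sec:coefficients} restores the frozen
variables.

\section{Broken lines and their reversal}
\label{sec:lines}

The statements of this section are written for $\DD$. They hold for $\DD^\vee$
with the same proofs.

\subsection{Moving the endpoint}
The extreme values of a linear form on the support of a theta function can be
read off near the point that defines the form.

\begin{lemma}
\label{lem:endpoint}
Let $z\in\RR^r$ and $K\geq0$. There is a neighborhood of $z$ such that, for every
generic $Q$ in it and every $u\in M$,
\begin{align*}
\max_{d\in S(u,Q),\ |d|\leq K}\pair{z}{d}
&=\max_{d\in S(u,C^+),\ |d|\leq K}\pair{z}{d},\\
\min_{d\in S(u,Q),\ |d|\leq K}\pair{z}{d}
&=\min_{d\in S(u,C^-),\ |d|\leq K}\pair{z}{d}.
\end{align*}
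\end{lemma}

\begin{proof}
Choose the neighborhood so that $\pair{Q}{n}$ has the sign of $\pair{z}{n}$
whenever $n\in N^+$, $|n|\leq K$ and $\pair{z}{n}\neq0$. The path
$Q+t\mathbf 1$, $t\geq0$, leads to $C^+$. If it crosses a wall $\dd$ of order at
most $K$, then $\pair{Q}{n_\dd}<0$, and hence $\pair{z}{n_\dd}\leq0$. So, up to
order $K$, both its path-ordered product and the inverse send $x^u\hat y^d$ to a
combination of monomials $x^u\hat y^{d'}$ with $|d'|\geq|d|$ and
$\pair{z}{d'}\leq\pair{z}{d}$. The first equality now follows from
Proposition~\ref{pr:theta}(1). For the second one, use the path $Q-t\mathbf 1$.
\end{proof}

\subsection{Admissible lines}
The \emph{strength} of the $i$th bend of a line is the number
\[
a_i=k_i/|\pair{m_i}{n_i}| .
\]

\begin{definition}
\label{def:admissible}
A line $\gamma$ is \emph{admissible} for $\DD$ if, for every $i$, the strength
$a_i$ is rational, and there is a finite set of walls of $\DD$ in $n_i^\perp$,
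of total weight at least $a_i$, that contain $\gamma(t_i)$ in their relative
interiors.
\end{definition}

Neither genericity of the endpoint nor integrality of the exponents is required
here. Note that a wall point lies in the relative interior of every wall that
contains it, and that every wall has weight at least~$1$. Hence a line with generic
endpoint and rational strengths is admissible if and only if
\begin{equation}
\label{eq:strength}
a_i\leq w(\gamma(t_i))\quad\text{for all $i$.}
\end{equation}
The series \eqref{eq:bend} has degree $w(\gamma(t_i))\,|\pair{m_i}{n_i}|$ in
$\hat y^{n_i}$, so every broken line satisfies \eqref{eq:strength}. Positivity
gives a converse.

\begin{proposition}
\label{pr:realization}
Let $\gamma$ be an admissible line with initial exponent $u$ and degree~$d$.
\begin{enumerate}
\item Every point close enough to $\gamma(0)$ is the endpoint of an admissible
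line with initial exponent $u$ and degree~$d$.

\item If $u$ is rational, then there is an integer $\ell>0$ such that
$\ell u\in M$, and $\ell d\in S(\ell u,Q)$ for all generic $Q$ close enough to
$\gamma(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Keep all the $m_i$, $n_i$ and $k_i$ fixed. Given an endpoint, the equations
$\pair{\gamma(t_i)}{n_i}=0$ determine $t_s,\dots,t_1$ one after another, and the
solution depends continuously on the endpoint. The inequalities
$t_1<\dots<t_s<0$ are open conditions. So is the requirement that each bend lie in
the relative interiors of the walls chosen in Definition~\ref{def:admissible}.
This proves Part~1.

Now let $u$ be rational. Then all the $k_i$ and $m_i$ are rational. Let $W_i\geq
a_i$ be the total weight of the walls chosen at the $i$th bend. For each of these
walls $\dd$, put
\[
k_{i,\dd}=\frac{a_i}{W_i}\,|\pair{m_i}{\nu_\dd}| .
\]
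Then $0\leq k_{i,\dd}\leq|\pair{m_i}{\nu_\dd}|$ and
$\sum_\dd k_{i,\dd}\,n_\dd=k_in_i$. Choose $\ell$ so that $\ell u\in M$ and all the
numbers $\ell k_{i,\dd}$ are integers. Let $\gamma_Q$ be the line with endpoint
$Q$ constructed in Part~1. The line $t\mapsto\gamma_Q(\ell t)$ has the same bends
and endpoint, while $m_i$ and $k_i$ are multiplied by~$\ell$. For this line, the
monomial $\hat y^{\ell k_in_i}$ occurs in \eqref{eq:bend}: take the term
$\hat y^{\ell k_{i,\dd}n_\dd}$ from the factor of each chosen wall, and the term
$1$ from the other factors. There is no cancellation, so we have a broken line.
\end{proof}

\subsection{Reversal}
The next construction exchanges the initial exponent of a line with its endpoint.
Moving the bends of a broken line along rays through the origin is a device also
used in~\cite{cmn}, in the study of convexity.

\begin{proposition}
\label{pr:reversal}
Let $\gamma$ be an admissible line with initial exponent $u$ and endpoint~$z$. Then
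\[
\bar\gamma(t)=-t\,\gamma(1/t)\quad(t<0),\qquad\bar\gamma(0)=u
\]
is an admissible line with initial exponent $z$ and endpoint $u$, and
\begin{equation}
\label{eq:reversal}
\pair{z}{d(\gamma)}+\pair{u}{d(\bar\gamma)}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Write the $i$th linear piece of $\gamma$ as $q_i-tm_i$, so that $m_0=u$ and
$q_s=z$. Continuity at $t_i$ and \eqref{eq:line} give
\begin{equation}
\label{eq:q}
q_{i-1}=q_i+|t_i|k_i\Omega n_i,\qquad\pair{q_i}{n_i}=t_i\pair{m_i}{n_i}.
\end{equation}
The linear pieces of $\bar\gamma$ are $m_i-tq_i$ for $i=s,s-1,\dots,0$, and they
meet at the times $1/t_s<\dots<1/t_1<0$. By \eqref{eq:q}, the path $\bar\gamma$
is a line with initial exponent $z$, whose bend at the time $1/t_i$ has the data
$n_i$ and $|t_i|k_i$. This bend is a positive multiple of $\gamma(t_i)$, and its
strength is $|t_i|k_i/|\pair{q_i}{n_i}|=a_i$. Since walls are cones, $\bar\gamma$
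is admissible.

We have $d(\bar\gamma)=-\sum_jt_jk_jn_j$, and
\[
z=q_i+\sum_{j>i}t_jk_j\Omega n_j,\qquad u=m_j-\sum_{i\leq j}k_i\Omega n_i .
\]
Therefore
\begin{align*}
\pair{z}{d(\gamma)}&=\sum_ik_i\pair{q_i}{n_i}
+\sum_{i<j}t_jk_ik_j\pair{\Omega n_j}{n_i},\\
\pair{u}{d(\bar\gamma)}&=-\sum_jt_jk_j\pair{m_j}{n_j}
+\sum_{i<j}t_jk_ik_j\pair{\Omega n_i}{n_j}.
\end{align*}
When we add these equalities, the single sums cancel by \eqref{eq:q}, and the
double sums cancel because $\Omega$ is skew-symmetric.
\end{proof}

\section{Proofs in rank two}
\label{sec:rank2}

\subsection{Background on ordered products}
For $d\in N^+$, let $X_d$ be the derivation that kills the $y_i$ and sends $x^m$ to
$\pair{m}{d}x^m\hat y^d$. Then
\begin{equation}
\label{eq:lie}
[X_d,X_{d'}]=\pair{\Omega d'}{d}X_{d+d'},\qquad
\psi(n,\lambda n)=\exp\Bigl(\lambda\sum_{j\geq1}\frac{(-1)^{j-1}}{j^2}X_{jn}\Bigr).
\end{equation}
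All our automorphisms lie in the pronilpotent group of the Lie algebra
$\prod_d\QQ X_d$. An equality \emph{up to order $K$} means an equality modulo the
$X_d$ with $|d|>K$.

In this section we fix a rational plane $P$ on which the form
$\pair{\Omega\,\cdot}{\cdot}$ is not zero, and use only the $X_d$ with $d\in P$.
A \emph{ray} is a half-line spanned by a vector of $P\cap N^+$. The rays are totally
ordered by the rule
\[
n\prec n'\iff\pair{\Omega n}{n'}>0 .
\]
An element \emph{on the ray} $\rho$ is the exponential of a series in the $X_d$
with $d\in\rho$. Elements on the same ray commute. By induction on the order,
every element $\pi$ of the group is uniquely a product of elements $\pi_\rho$, one
on each ray, written with $\rho$ increasing from left to right. We call them the
\emph{components} of~$\pi$.

Fix lattices $L\subset\ZZ^r$ and $L'\subset\QQ^r$, not necessarily of full rank,
with $\pair{\Omega L}{L'}\subset\ZZ$. The main examples are $(N,N^\vee)$ and
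$(N^\vee,N)$. A factor $\psi(n,\nu)$ is \emph{elementary} if $n\in L$ and
$\nu\in L'$. Products of elementary factors may be infinite, provided that they
have finitely many factors of each order. An element on a ray is \emph{positive} if
it is such a product (possibly empty), and \emph{thick} if the product is infinite.
A positive element $\chi$ \emph{contains} $\chi'$ if $\chi(\chi')^{-1}$ is positive.

By \eqref{eq:lie}, an element on the ray of a primitive vector $p$ is uniquely
written as $\prod_{j\geq1}\psi(jp,p)^{\lambda_j}$ with $\lambda_j\in\QQ$. Thus
positivity can be checked order by order. The total weight $\sum_jj\lambda_j$ of a
positive element does not depend on its factorization, and it is infinite exactly
when the element is thick. A thick element is a product of any prescribed finite
number of thick elements.

Now consider two elementary factors $\psi_1=\psi(n_1,\nu_1)$ and
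$\psi_2=\psi(n_2,\nu_2)$ with $n_1\prec n_2$. The \emph{type} of this pair consists
of the positive integers
\[
b=\pair{\Omega\nu_1}{n_2},\qquad c=\pair{\Omega n_1}{\nu_2}.
\]
We have
\begin{equation}
\label{eq:swap}
\psi_2\psi_1=\psi_1\,\Phi\,\psi_2,
\end{equation}
where $\Phi$ is the increasing product of the components on the rays strictly
between $n_1$ and~$n_2$. This is the consistency relation for the cluster
scattering diagram of rank~$2$ and type $(b,c)$. We need two known facts about it.
The first is Proposition~\ref{pr:diagram} in rank~$2$. The second comes from the
wall function $(1-\hat y^{n_1+n_2})^{-2}$ of the Kronecker
diagram~\cite[Example~1.15]{ghkk}.

\begin{proposition}
\label{pr:known}
\leavevmode
\begin{enumerate}
\item The element $\Phi$ is an increasing product of factors $\psi(n,\nu)$ with
$n\in\ZZ_{>0}n_1+\ZZ_{>0}n_2$ and $\nu\in\ZZ_{>0}\nu_1+\ZZ_{>0}\nu_2$.

\item If $(b,c)=(2,2)$, then the component on the ray of $n_1+n_2$ is thick.
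\end{enumerate}
\end{proposition}

\subsection{Sorting}
The following procedure is a variant of the ordering arguments
in~\cite[Appendix~C]{ghkk} and~\cite{nakanishi}.

\begin{lemma}
\label{lem:sorting}
The components of a product $\pi$ of elementary factors are positive. If $\pi'$ is
obtained from $\pi$ by deleting some factors, then $\pi_\rho$ contains $\pi'_\rho$
for every ray~$\rho$.
\end{lemma}

\begin{proof}
It suffices to work up to a fixed order $K$, so we discard all factors of higher
order. A \emph{swap} replaces two adjacent factors $\psi_2\psi_1$ with
$n_1\prec n_2$ by the right hand side of \eqref{eq:swap}, written as a finite
product of elementary factors.

Call two factors, not necessarily adjacent, an \emph{inversion} if their rays are
in decreasing order. The \emph{size} of an inversion is the sum of the two orders;
it is at most $2K$. A swap removes one inversion, of size $|n_1|+|n_2|$. Each new
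inversion involves a factor of $\Phi$, and so has greater size. Thus the sequence
that counts the inversions of sizes $2,3,\dots,2K$ decreases lexicographically.
Hence every sequence of swaps terminates, and the final product is increasing.
This proves the first claim.

For the second claim, mark the factors of $\pi'$. Mark a new factor if it is
created by a swap of two marked factors. No swap changes the product of the marked
factors. At the end this product is increasing, so its factors on $\rho$ multiply
to~$\pi'_\rho$.
\end{proof}

\subsection{Real and imaginary rays}
To a pair of type $(b,c)$ we attach two reflections of~$P$:
\[
s_1n_1=-n_1,\quad s_1n_2=n_2+bn_1;\qquad s_2n_2=-n_2,\quad s_2n_1=n_1+cn_2 .
\]
The ray of $\sigma n_1+n_2$, where $\sigma>0$, is \emph{imaginary} if
\begin{equation}
\label{eq:imaginary}
\frac{\sigma}{b}+\frac{1}{c\sigma}\leq1 .
\end{equation}
Equivalently, the quadratic form $cj_1^2-bcj_1j_2+bj_2^2$ of the vector
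$j_1n_1+j_2n_2$ is nonpositive on the ray. This form is invariant under $s_1$
and~$s_2$.

These notions depend only on the rays and the weights $w_1,w_2$ of the two factors.
Indeed, let $p_1,p_2$ be the primitive vectors on these rays, and let
$\kappa=\pair{\Omega p_1}{p_2}$. Then
\begin{equation}
\label{eq:intrinsic}
s_1p_2=p_2+\kappa w_1p_1,\qquad s_2p_1=p_1+\kappa w_2p_2,
\end{equation}
and the ray of $\sigma p_1+p_2$ is imaginary if and only if
\begin{equation}
\label{eq:imaginary-weights}
\frac{\sigma}{\kappa w_1}+\frac{1}{\kappa w_2\sigma}\leq1 .
\end{equation}

The \emph{dual} of $\psi=\psi(n,\nu)$ is $\psi^\vee=\psi(\nu,n)$; it is defined
when $\nu\in\ZZ^r$, and has the same ray and weight as~$\psi$. The symmetry in
Part~1 of the next lemma is well known (cf.~\cite{gp}).

\begin{lemma}
\label{lem:real}
\leavevmode
\begin{enumerate}
\item The non-trivial components of $\Phi\psi_2$ lie in the closed cone spanned by
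$n_2$ and $s_1n_2$. They are permuted by the substitution
$\psi(n,\nu)\mapsto\psi(s_1n,s_1\nu)$. The same holds for $\psi_1\Phi$ with the
indices $1$ and $2$ exchanged.

\item On a ray that is not imaginary, a non-trivial component of $\psi_2\psi_1$ is
a single elementary factor. If $\nu_1,\nu_2\in\ZZ^r$, then its dual is the
component of $\psi_2^\vee\psi_1^\vee$ on the same ray.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lie}, we have
$\psi_1^{-1}X_{jn_2}\psi_1=\sum_i\binom{jb}{i}X_{jn_2+in_1}$. So the logarithm of
$\Phi\psi_2=\psi_1^{-1}\psi_2\psi_1$ is supported in the stated cone, and is
invariant under $X_d\mapsto X_{s_1d}$. The reflection $s_1$ changes the sign of
the skew form. Hence this substitution reverses both the order of multiplication
and the order $\prec$, and so takes increasing products to increasing products.
Part~1 follows from the uniqueness of components.

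Consider a non-trivial component on a non-imaginary ray spanned by
$j_1n_1+j_2n_2$, with positive integers $j_1,j_2$. One of the two summands in
\eqref{eq:imaginary} exceeds $1/2$, that is, $2j_1>bj_2$ or $2j_2>cj_1$. The
corresponding reflection decreases $j_1+j_2$. By Part~1, it leads to another
non-trivial component, again on a non-imaginary ray. Repeating this step, we arrive
at $\psi_i$ for $i=1$ or~$2$. Thus our component is $\psi(sn_i,s\nu_i)$ for a
product $s$ of reflections. By \eqref{eq:intrinsic}, the dual pair has the same
reflections. Retracing the same steps, we see that its component on our ray is
$\psi(s\nu_i,sn_i)$.
\end{proof}

That every imaginary ray carries a non-trivial wall was shown in~\cite{dm} for
$b=c$ and in~\cite{gl} in general. We need thickness, and give a short proof. As
in~\cite{gl}, it combines reflections with passage to smaller configurations.

\begin{proposition}
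\label{pr:thick}
The component of $\psi_2\psi_1$ on every imaginary ray is thick.
\end{proposition}

\begin{proof}
Let the ray be spanned by $j_1n_1+j_2n_2$ with positive integers $j_1,j_2$. We use
induction on $j_1+j_2$, for pairs of all types at once. If $2j_1>bj_2$ or
$2j_2>cj_1$, then a reflection decreases $j_1+j_2$, and we conclude by
Lemma~\ref{lem:real}(1). So we may assume that $\sigma=j_1/j_2$ satisfies
\[
2/c\leq\sigma\leq b/2 .
\]
We may also assume that $\sigma\geq1$; otherwise exchange the indices and read all
products from right to left.

Let $\omega=\pair{\Omega n_1}{n_2}$, and abbreviate $[n]=\psi(n,n/\omega)$. Then
$\psi_2\psi_1=[n_2]^c[n_1]^b$. We apply Lemma~\ref{lem:sorting} with
$L=\ZZ n_1+\ZZ n_2$ and $L'=\omega^{-1}L$. It allows us to rewrite this product and
to delete factors from it: if the result has a thick component on our ray, then so
does $\psi_2\psi_1$.

\smallskip

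\noindent\textsl{Case 1: $\sigma=1$.}
Then $b,c\geq2$. We keep $[n_2]^2[n_1]^2$ and use Proposition~\ref{pr:known}(2).

\smallskip

\noindent\textsl{Case 2: $\sigma\geq2$.}
Then $b\geq4$. By \eqref{eq:lie} and positivity, the component of $[n_2]^c[n_1]^2$
on the ray of $n_1+n_2$ contains $[n_1+n_2]^{2c}$. So we can pass to
$[n_1+n_2]^{2c}[n_1]^{b-2}$, a pair of type $(b-2,2c)$. With respect to this pair,
our ray has coordinates $(j_1-j_2,j_2)$. It is imaginary, since
\[
\frac{\sigma-1}{b-2}+\frac{1}{2c(\sigma-1)}\leq\frac12+\frac12 .
\]
The induction hypothesis applies.

\smallskip

\noindent\textsl{Case 3: $1<\sigma<2$.}
Then $b\geq3$ and $c\geq2$. Put
\[
k=\Bigl\lfloor\frac{2}{\sigma-1}\Bigr\rfloor\geq2,\qquad
\tau=k(\sigma-1)-1,\qquad n'=(k+1)n_1+kn_2 .
\]
Then $\frac13\leq\frac{k-1}{k+1}<\tau\leq1$. By Lemma~\ref{lem:real}(1), the factor
$[n']^2$ is a component of $[n_2]^2[n_1]^2$. So we can pass to $[n']^2[n_1]$, a pair
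of type $(k,2k)$. Our ray is spanned by
\[
k(j_1n_1+j_2n_2)=\tau j_2\,n_1+j_2\,n' ,
\]
where $\tau j_2$ is an integer and $\tau j_2+j_2\leq2j_2<j_1+j_2$. The ray is
imaginary for the new pair, since
\[
\frac{\tau}{k}+\frac{1}{2k\tau}\leq\frac12\Bigl(\tau+\frac1{2\tau}\Bigr)
\leq\frac{11}{12}.
\]
Again the induction hypothesis applies.
\end{proof}

\subsection{Shadows}
Let $\pi=\varphi_1\cdots\varphi_s$ be a finite product of factors that are
elementary for $(N,N^\vee)$. A \emph{shadow} of this product is a product
$\chi_1\cdots\chi_s$ of elements positive for $(N^\vee,N)$, in which each $\chi_i$
is either $\varphi_i^\vee$ or a thick element on the ray of~$\varphi_i$.

\begin{proposition}
\label{pr:shadow}
Let $\chi$ be a shadow of $\pi$, let $\rho$ be a ray, and let $K\geq0$. Then
$\pi_\rho$ is equal up to order $K$ to a finite product of elementary factors on
$\rho$ which has a shadow contained in~$\chi_\rho$.
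\end{proposition}

\begin{proof}
Sort $\pi$ up to order $K$ as in the proof of Lemma~\ref{lem:sorting}. In each
swap, write every non-trivial component of $\Phi$ on a non-imaginary ray as a
single factor. It is enough to prove the following:
\begin{equation}
\label{eq:one-swap}
\parbox{4.6in}{If a swap turns $\pi$ into $\pi'$, then $\chi$ can be rewritten as
a product of elementary factors from which a shadow of $\pi'$ is obtained by
deletions.}
\end{equation}
Indeed, by Lemma~\ref{lem:sorting}, the components of $\chi$ then contain those of
each successive shadow. The last product and its shadow are both increasing, which
gives the proposition.

Let the swap be \eqref{eq:swap}, and let $\chi_2\chi_1$ be the corresponding part
of~$\chi$. Decomposing it into components, we get $\chi_2\chi_1=\chi_1\Phi'\chi_2$.
We must show that, on each ray, the component of $\Phi'$ contains a shadow of the
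factors of $\Phi$ of order at most~$K$. This is automatic on the rays where $\Phi'$
is thick.

If $\chi_1=\psi_1^\vee$ and $\chi_2=\psi_2^\vee$, then the two pairs have the same
imaginary rays by \eqref{eq:imaginary-weights}. On these rays we use
Proposition~\ref{pr:thick}, and on the others Lemma~\ref{lem:real}(2).

Suppose that $\chi_1=\psi_1^\vee$ and $\chi_2$ is thick. By
Lemma~\ref{lem:real}(1) and \eqref{eq:intrinsic}, the factors of $\Phi$ lie on rays
of vectors $\sigma p_1+p_2$ with $0<\sigma\leq\kappa w_1$. The element $\chi_2$ has
elementary factors $\psi(n,\nu)$ of arbitrarily large order, and hence of
arbitrarily large weight. By Lemma~\ref{lem:sorting}, the components of
$\chi_2\chi_1$ contain those of each $\psi(n,\nu)\psi_1^\vee$. If
$\sigma<\kappa w_1$, then by \eqref{eq:imaginary-weights} the ray is imaginary for
one of these pairs, and $\Phi'$ is thick on it. If $\sigma=\kappa w_1$, then by
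Lemma~\ref{lem:real}(1) the component of $\Phi'$ contains each of the factors
$\psi(s_1n,s_1\nu)$. Their orders are unbounded, so it is again thick.

The case when $\chi_1$ is thick and $\chi_2=\psi_2^\vee$ is symmetric. Finally, if
both are thick, choose a factor of large weight in each. Any given ray strictly
between $p_1$ and $p_2$ then satisfies \eqref{eq:imaginary-weights}, so $\Phi'$ is
thick on it. This proves \eqref{eq:one-swap}.
\end{proof}

\section{Proofs in arbitrary rank}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:weights}}
We will prove the following statement for every $K\geq0$:
\begin{equation}
\label{eq:claim}
\parbox{4.6in}{For every wall point $z$, the element $\Psi(z)$ is equal up to
order $K$ to a finite product of elementary factors which has a shadow contained
in $\Psi^\vee(z)$.}
\end{equation}
Here the factors lie on the ray normal to~$z$. The weight of a shadow is at least
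the weight of the original product. So \eqref{eq:claim} implies that $w^\vee(z)$ is
at least the total weight of the walls of $\DD$ of order at most $K$ through~$z$.
Letting $K$ grow, we get $w^\vee(z)\geq w(z)$. The opposite inequality follows by
exchanging $N$ and $N^\vee$ throughout.

We first describe how $\Psi$ varies. Let $z$ be a wall point with normal $n$, and
put $z_t=z+t\,\Omega n$ for $t\geq0$. A rational vector orthogonal to both $z_t$ and
$\Omega n$ is orthogonal to $z$, and so is a multiple of~$n$. Hence there are two
possibilities. Either $z_t$ is a wall point, or the rational vectors orthogonal to
$z_t$ span a plane $P$ on which the skew form is not zero. In the second case,
which occurs for at most countably many $t$, we call $z_t$ a \emph{junction}. Up to
any fixed order, $\Psi(z_t)$ changes only when $z_t$ passes through one of finitely
many junctions.

Let $\zeta$ be a junction, with plane $P$, and let $\rho$ be the ray of a vector
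$n'\in P\cap N^+$. For all but countably many $\varepsilon>0$, the points
$\zeta\pm\varepsilon\Omega n'$ are wall points with normal~$n'$. Up to any fixed
order, the value of $\Psi$ at each of them is independent of $\varepsilon$ when
$\varepsilon$ is small. This defines positive elements
\[
\Psi^{\rm in}_\rho=\lim_{\varepsilon\to0^+}\Psi(\zeta+\varepsilon\Omega n'),\qquad
\Psi^{\rm out}_\rho=\lim_{\varepsilon\to0^+}\Psi(\zeta-\varepsilon\Omega n').
\]
Near $\zeta$, a wall through $\zeta$ is either a hyperplane containing $P^\perp$ or
a half-hyperplane bounded by~$P^\perp$. Compare the two ways of going around
$P^\perp$, from the side where all the normals are positive to the side where they
are all negative. Consistency gives
\begin{equation}
\label{eq:junction}
\prod_{\rho\ \text{decreasing}}\Psi^{\rm in}_\rho
=\prod_{\rho\ \text{increasing}}\Psi^{\rm out}_\rho .
\end{equation}
By Lemma~\ref{lem:sorting}, each $\Psi^{\rm out}_\rho$ contains
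$\Psi^{\rm in}_\rho$. All of this applies to $\DD^\vee$ as well. Arguing order by
order, we obtain that
\begin{equation}
\label{eq:monotone}
\text{$\Psi^\vee(z_t)$ contains $\Psi^\vee(z_{t'})$ whenever $t<t'$ and both are wall points.}
\end{equation}
Passing to the limit, we see that $\Psi^{\vee,\rm in}_\rho$ contains
$\Psi^\vee(\zeta+\varepsilon\Omega n')$, and that
$\Psi^\vee(\zeta-\varepsilon\Omega n')$ contains $\Psi^{\vee,\rm out}_\rho$.

We now prove \eqref{eq:claim} by induction on $K$, the case $K=0$ being empty.
A wall that contains $z_t$ for arbitrarily large $t$ contains $\Omega n$, and so is
not outgoing. Hence, for a wall point $z_t$ with $t$ large, $\Psi(z_t)$ is equal up
to order $K$ to $\psi(e_i,\delta_ie_i)$ if $n$ is a multiple of some $e_i$, and to
the identity otherwise. In the first case $\Psi^\vee(z_t)$ contains
$\psi(\delta_ie_i,e_i)$. So the assertion of \eqref{eq:claim} holds at~$z_t$.

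Let $t$ decrease to~$0$. By \eqref{eq:monotone}, the assertion remains true as long
as $\Psi(z_t)$ does not change up to order~$K$. It remains to carry it across a
junction~$\zeta$. Let $\rho_0$ be the ray of~$n$. We know the assertion in order $K$
at $\zeta+\varepsilon\Omega n$. By induction, we know it in order $K-1$ at the
points $\zeta+\varepsilon\Omega n'$ for the other rays. For each $\rho$, this gives
a finite product of elementary factors with a shadow contained in
$\Psi^{\vee,\rm in}_\rho$. The product agrees with $\Psi^{\rm in}_\rho$ up to order
$K$ if $\rho=\rho_0$, and up to order $K-1$ otherwise. We take it to be empty for
all but finitely many~$\rho$.

Multiply these products in decreasing order of rays, and call the result~$\pi$.
Let $\chi$ be the corresponding product of shadows. Up to order $K$, the element
$\pi$ differs from the left hand side of \eqref{eq:junction} only by central
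factors of order $K$ on rays other than~$\rho_0$. Hence
$\pi_{\rho_0}=\Psi^{\rm out}_{\rho_0}$ up to order~$K$. On the other hand, $\chi$
is obtained by deleting factors from the left hand side of \eqref{eq:junction}
for~$\DD^\vee$. So $\Psi^{\vee,\rm out}_{\rho_0}$ contains $\chi_{\rho_0}$ by
Lemma~\ref{lem:sorting}. Proposition~\ref{pr:shadow} now gives the assertion at
$\zeta-\varepsilon\Omega n$. After finitely many junctions we reach~$z$. This proves
\eqref{eq:claim} and Theorem~\ref{th:weights}. \qed

\medskip

In view of \eqref{eq:strength}, the theorem has the following consequence:
\begin{equation}
\label{eq:transfer}
\text{A broken line for either of $\DD$, $\DD^\vee$ is admissible for the other.}
\end{equation}

\subsection{Proof of Corollary~\ref{cor:newton}}
By \eqref{eq:dictionary}, we must show that $S(h,C^+)$ and $S^\vee(h,C^+)$ have the
same convex hull. Let $d\in S(h,C^+)$. By \eqref{eq:transfer} and
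Proposition~\ref{pr:realization}(2), we have $\ell d\in S^\vee(\ell h,C^+)$ for some
$\ell>0$. By \eqref{eq:minkowski}, the vector $d$ is then the average of $\ell$
elements of $S^\vee(h,C^+)$. The other inclusion is proved in the same way. \qed

\subsection{Proof of Theorem~\ref{th:reciprocity}}
Since $B$ and $B^T$ can be exchanged, it is enough to show the following:
\begin{equation}
\label{eq:goal}
\parbox{4.6in}{For every $d_0\in\supp F^B_g$ there is $d_1\in\supp F^{B^T}_h$ such
that $\pair{g}{d_1}\leq\pair{h}{d_0}$.}
\end{equation}
Put $u=D^{-1}g$, $z=-h$ and $K=|d_0|$, so that $d_0\in S(u,C^+)$.

Choose a generic point $Q\in z+C^-$ that lies in the neighborhood given by
Lemma~\ref{lem:endpoint}, and satisfies $|\pair{Q-z}{d}|<1$ for all $d\in N^+$ with
$|d|\leq K$. By that lemma, there is a broken line for $\DD$ with initial exponent
$u$, endpoint $Q$ and degree $d$, such that $|d|\leq K$ and
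$\pair{z}{d}\geq\pair{z}{d_0}$. By \eqref{eq:transfer}, this line is admissible
for~$\DD^\vee$. Using Proposition~\ref{pr:realization}(1), move its endpoint to a
rational point $z'\in z+C^-$ so close to $Q$ that we still have
\[
\pair{z'}{d}>\pair{z}{d_0}-1 .
\]
By Proposition~\ref{pr:reversal}, the reversed line is admissible for $\DD^\vee$,
has initial exponent $z'$ and endpoint $u$, and its degree $\bar d$ satisfies
\begin{equation}
\label{eq:bound}
\pair{u}{\bar d}=-\pair{z'}{d}<\pair{h}{d_0}+1 .
\end{equation}

Proposition~\ref{pr:realization}(2) gives an integer $\ell>0$ such that
$\ell z'\in M^\vee$, and $\ell\bar d\in S^\vee(\ell z',Q')$ for all generic $Q'$
close enough to~$u$. Apply the second equality of Lemma~\ref{lem:endpoint} to
$\DD^\vee$, at the point $u$ and in order $|\ell\bar d|$. We obtain a vector
\[
d'\in S^\vee(\ell z',C^-)\quad\text{with}\quad
\pair{u}{d'}\leq\ell\pair{u}{\bar d}.
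\]

It remains to return from $z'$ to~$z$, and this is the reason for choosing $z'$ in
$z+C^-$. The vector $\ell(z'-z)$ lies in $M^\vee\cap C^-$, so
$S^\vee(\ell(z'-z),C^-)=\{0\}$ by Proposition~\ref{pr:theta}(2). Hence, by
\eqref{eq:minkowski}, the vector $d'$ is a sum of $\ell$ elements of $S^\vee(z,C^-)$.
On at least one of them, the form $\pair{u}{\cdot}$ is at most $\pair{u}{\bar d}$.
By \eqref{eq:dictionary}, this element is $Dd_1$ with $d_1\in\supp F^{B^T}_h$. Now
\eqref{eq:bound} gives
\[
\pair{g}{d_1}=\pair{u}{Dd_1}<\pair{h}{d_0}+1 .
\]
Since $\pair{g}{d_1}$ and $\pair{h}{d_0}$ are integers, this proves \eqref{eq:goal}
and Theorem~\ref{th:reciprocity}. \qed

\section{General coefficients}
\label{sec:coefficients}

Following~\cite{cmmm}, we describe a seed by a pair of dual lattices $\Lambda$ and
$\Lambda^*$, and vectors $u_1,\dots,u_r\in\Lambda$ and $v_1,\dots,v_r\in\Lambda^*$,
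such that the matrix $B=(\pair{u_j}{v_i})_{ij}$ is skew-symmetrizable. For a cluster
algebra with frozen variables, $\Lambda$ is the lattice of exponents, the $u_j$ are
the columns of the extended exchange matrix, and the $v_i$ are the coordinate
functionals of the mutable variables. Cluster $\mathcal X$-varieties are obtained
by exchanging the two families of vectors.

In the initial cluster, the theta function of $u\in\Lambda$ is
\[
\vartheta_u=x^uF^B_g(y_1x^{u_1},\dots,y_rx^{u_r}),\qquad g=(\pair{u}{v_i})_i ,
\]
where the $y_i$ are kept as coefficients. The mirror seed is obtained by exchanging
$(\Lambda,u_i)$ with $(\Lambda^*,v_i)$. Its exchange matrix is $B^T$, and its theta
functions are
\[
\vartheta^\vee_v=x^vF^{B^T}_h(y_1x^{v_1},\dots,y_rx^{v_r}),\qquad
h=(\pair{u_i}{v})_i ,
\]
for $v\in\Lambda^*$. (In~\cite{fg,ghkk} the mirror has the matrix $-B^T$. The two
conventions differ by the sign symmetry of Section~\ref{sec:main}, which exchanges
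$C^+$ and~$C^-$.)

For a series $f=\sum_mc_m(y)x^m$, let $\val_v(f)$ be the infimum of $\pair{m}{v}$
over all $m$ with $c_m\neq0$, and define $\val_u$ on the mirror in the same way.
Theorem~\ref{th:reciprocity} then takes the form announced in the introduction.

\begin{theorem}
\label{th:valuations}
For every seed and all $u\in\Lambda$, $v\in\Lambda^*$, we have
\[
\val_v(\vartheta_u)=\val_u(\vartheta^\vee_v)\quad\text{in $\ZZ\cup\{-\infty\}$.}
\]
\end{theorem}

\begin{proof}
The left hand side is $\pair{u}{v}+F^B_g[h]$, and the right hand side is
$\pair{u}{v}+F^{B^T}_h[g]$. They are equal by Theorem~\ref{th:reciprocity}.
\end{proof}

\end{document}
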